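\documentclass[letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand\CC{\mathbb C}
\newcommand\sA{\mathcal A}\newcommand\sC{\mathcal C}
\newcommand\sD{\mathcal D}\newcommand\sE{\mathcal E}
\newcommand\sF{\mathcal F}\newcommand\sG{\mathcal G}
\newcommand\sI{\mathcal I}\newcommand\sK{\mathcal K}
\newcommand\sL{\mathcal L}\newcommand\sM{\mathcal M}
\newcommand\sN{\mathcal N}\newcommand\sO{\mathcal O}
\newcommand\sP{\mathcal P}\newcommand\sQ{\mathcal Q}
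\newcommand\sT{\mathcal T}
\newcommand\fm{\mathfrak m}\newcommand\fg{\mathfrak g}
\newcommand\fk{\mathfrak k}\newcommand\fp{\mathfrak p}
\newcommand\sHom{\underline{\operatorname{Hom}}}
\newcommand\RHom{R\sHom}
\newcommand\Lotimes{\otimes^{\mathbb L}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\MS}{SS}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\newcommand\Dh{\mathbf D^{\mathrm b}_{\mathrm h}(\sD_\sL)}
\newcommand\Drh{\mathbf D^{\mathrm b}_{\mathrm{rh}}(\sD_\sL)}
\newcommand\Dlf{\mathbf D_{\mathrm{lf}}(\sL)}
\newcommand\Dc{\mathbf D^{\mathrm b}_{\mathrm c}(\sL)}

\title[The Riemann--Hilbert correspondence for Lie algebroids]{The Riemann--Hilbert correspondence for Lie algebroids with finitely many orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

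\begin{abstract}
We prove a Riemann--Hilbert correspondence for regular holonomic modules over any coherent Lie algebroid on a complex space which has locally finitely many orbits and is logarithmic in codimension one along every orbit closure. The target consists of constructible complexes whose coefficients are germs of connections. The theorem applies to logarithmic D-modules along arbitrary hyperplane arrangements and locally quasi-homogeneous divisors, to Poisson modules on symplectic singularities, and to spherical varieties. The condition in codimension one is sharp: whenever it fails, so does the correspondence on some open subset of the product with a line.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Differential equations with logarithmic poles often come without a normal crossings divisor. The Knizhnik--Zamolodchikov equations are singular along a hyperplane arrangement, and Gauss--Manin connections along a discriminant. One can resolve the divisor $D$, but this changes the Lie algebroid $\Der(-\log D)$ of logarithmic vector fields \cite{Sai}, and with it the category of modules. One would like a Riemann--Hilbert correspondence for the category one started with.

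For a toroidal boundary, Kato--Nakayama \cite{KN} and Ogus \cite{Og} established such a correspondence for $\sO$-coherent modules, which we call \emph{connections}. Koppensteiner and Talpo \cite{KT} defined holonomic logarithmic D-modules and asked for an extension to these. Koppensteiner \cite{Ko} constructed a de Rham functor for this purpose and proved finiteness and duality theorems for it. The Kato--Nakayama space and the graded ring $\CC^{\log}$ used in these works are built from toric charts. In this paper we solve the problem in a setting where no such charts exist.

Two examples show what to expect. First let $D$ be a union of four lines through the origin of $\CC^2$. Modules of finite length at the origin involve the action of all logarithmic vector fields, and these depend on the cross-ratio of the lines. It is therefore natural to take germs of connections as the \emph{coefficients} of the theory. This agrees with the known cases: a germ of an ordinary connection is a vector space, and by Ogus's theorem a germ of a connection on a smooth log variety is a graded $\CC^{\log}$-module with monodromy. The correspondence should describe holonomic modules, which may have arbitrary singularities inside the orbits, by topology with these coefficients.

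Next consider the Lie algebroid on $\CC^2$ spanned by $\partial_z$ and $t^2\partial_t$, and the modules generated by $\delta(z)$ and $e^{1/t}\delta(z-t)$. Their supports collide at the origin. Sheaf theory sees the flat section $e^{-1/t}$ on the punctured $t$-disc and produces an extension from it. On the side of modules this extension does not exist, since $e^{-1/t}$ is not meromorphic. We will show that this is the only obstruction.

\subsection{The correspondence}

Let $\sL$ be a coherent Lie algebroid with locally finitely many orbits on a complex space $X$, and let $\sD_\sL$ be its enveloping algebra. We allow $X$ to be singular, and $\sL$ need not be locally free. We call $\sL$ \emph{Fuchsian} if, on the normalization of every orbit closure, it generates the logarithmic vector fields at the general point of each boundary divisor.

A coherent $\sD_\sL$-module is \emph{holonomic} if its characteristic variety has dimension at most $\dim S$ over each orbit $S$, and \emph{regular} if its restriction to each orbit is regular in the classical sense. On the other side, the role of sheaves of vector spaces is played by sheaves whose stalks are unions of germs of connections. Among complexes of such sheaves we single out the \emph{constructible} ones by a condition on the microsupport along the orbits and a local acyclicity condition across them (Definition~\ref{def:constructible}). The de Rham functor $\DR_\sL$ is computed near any point by the de Rham complex in the directions of the orbit through that point.

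\begin{Theorem*}
If $\sL$ is Fuchsian, then
\[
\DR_\sL\colon\Drh\to\Dc
\]
is an equivalence, and it identifies regular holonomic modules with perverse objects. If $\sL$ is not Fuchsian, then the de Rham functor fails to be fully faithful on some open subset of $\CC\times X$.
\end{Theorem*}

For the tangent sheaf of a manifold this is the theorem of Kashiwara and Mebkhout \cite{Ka2,Me1}, which we use. For smooth log varieties it is a correspondence of the kind asked for in \cite{KT}, written on $X$ instead of the Kato--Nakayama space. Our main interest is in the cases beyond these. The hypothesis holds for $\Der(-\log D)$ whenever $D$ is locally quasi-homogeneous, free or not. It holds for the action of a reductive group on a spherical variety. It is vacuous for Poisson spaces with finitely many leaves, such as symplectic singularities. For conical examples, including all hyperplane arrangements, the coefficients are explicit categories of graded modules (Section~\ref{sec:grading}).

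\subsection{The proof}

Full faithfulness rests on an extension of Grothendieck's comparison theorem.

\begin{Theorem*}
Let $\sL$ be Fuchsian and let $\sM,\sN$ be regular holonomic. Then $\RHom_{\sD_\sL}(\sM,\sN)$ is locally the de Rham complex of a complex of ordinary D-modules with regular holonomic cohomology.
\end{Theorem*}

No growth condition at the boundary of an orbit is imposed on $\sM$ or $\sN$. We show that holonomicity forces supports to be equidimensional over a transversal slice, and this reduces the question to codimension one.

Essential surjectivity has two further ingredients. A regular holonomic D-module on an orbit extends across the boundary as soon as its characteristic variety does (Proposition~\ref{prop:lattice}). There is no corresponding extension theorem for arbitrary representations of the isotropy algebras, but a nearby cycle argument shows that those occurring in a constructible complex do extend.

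\subsection{Related work}

Connections for non-toroidal Lie algebroids have been studied through groupoids by Gualtieri--Li--Pym \cite{GLP} and Bischoff \cite{Bi}, and by K\"allstr\"om \cite{Kae}, To\"en--Vezzosi \cite{TV} and Dumanski \cite{Du}. Fiorot, Monteiro Fernandes and Sabbah \cite{FMS} prove a correspondence for relative holonomic modules whose singularities do not move with the parameter. In our setting singularities move and collide. Wu \cite{Wu} proves constructibility of logarithmic de Rham complexes for all lattices along a normal crossings divisor; such lattices need not be holonomic, and we treat only those that are. Holonomicity conditions imposed leaf by leaf also appear in \cite{Lo,BET}.

The idea of studying a Lie algebroid through an induced D-module is taken from Calder\'on-Moreno \cite{Ca}, Etingof--Schedler \cite{ES} and Pym--Schedler \cite{PS}. Our use of equidimensional conormal spaces goes back to the theory of morphisms without blowing up \cite{HMS,Sab}. The main results we import are the relative finiteness theorem of Schapira--Schneiders, Mebkhout's regularity criterion, and Ginsburg's formulas for characteristic cycles. They are stated where they are used.

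\subsection{Conventions}

Complex spaces are Hausdorff, second countable and of finite dimension. We pass freely between left and right D-modules on a manifold, and de Rham complexes begin in degree $0$. Derived categories carry their $\infty$-categorical enhancements, so that objects can be glued over open covers. For a sheaf $\sG$ and a locally closed set $Z$ we write $\sG_Z$ for the extension by zero of $\sG|_Z$. We refer to \cite{KS} for the microsupport $\MS$ and for $\mu$-stratifications, and to \cite{KK,Me2} for the classical theory of regular holonomic modules.

\section{Modules over Lie algebroids}

A \emph{Lie algebroid} on $X$ is a coherent $\sO_X$-module $\sL$ with a $\CC$-linear Lie bracket and an $\sO_X$-linear Lie homomorphism $\rho\colon\sL\to\Der(\sO_X)$, the anchor, such that $[a,fb]=f[a,b]+\rho(a)(f)b$. The enveloping algebra $\sD_\sL$ is filtered by order, and $\gr\sD_\sL$ is a quotient of $\Sym\sL$. Hence $\sD_\sL$ is coherent and noetherian, and a coherent module $\sM$ has a characteristic variety $\Ch\sM$ in the linear space $\sL^*=\operatorname{Specan}\Sym\sL$. It is involutive by Gabber's theorem \cite{Ga}. We write $\sigma_a$ for the symbol of $a\in\sL$.

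\subsection{Orbits and charts}

The \emph{rank} of a point $x$ is the dimension of the image of $\sL_x$ in the Zariski tangent space. The points of rank at most $k$ form a closed analytic set $X_k$, whose ideal is stable under $\sL$.

A \emph{chart} identifies an open subset of $X$ with $B\times Y$, where $B$ is a polydisc with coordinates $z_1,\dots,z_d$, in such a way that $\sL$ is the product of $\sT_B$ and a Lie algebroid $\sL_Y$ on $Y$. We write $p$ for the projection to $Y$, $\sD_p\subseteq\sD_\sL$ for the ring generated by $\sO_X$ and the $\partial_{z_i}$, and $\xi_i$ for the symbol of $\partial_{z_i}$. By \cite[I.2.23]{De}, a coherent sheaf with an integrable connection relative to $p$ is locally pulled back from $Y$ and satisfies the relative Poincar\'e lemma. In particular every germ of a connection on a chart has the form $p^*\sE$.

A point $x$ of rank $d$ lies in a chart with $x=(b,0)$ and $0\in Y$ of rank zero. This is the splitting theorem \cite{Fe}, whose proof applies here. If $\rho(a)z=1$, the flow of $a$ splits off a disc from $X$. The subalgebroid $\{a':\rho(a')z=0\}$ is a complement to $\sO_Xa$ with the relative connection $\operatorname{ad}a$, so it is pulled back from $\{z=0\}$. One repeats this $d$ times.

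From now on $\sL$ has \emph{locally finitely many orbits}, by which we mean that $\dim X_k\le k$ for all $k$. We may then assume that $0$ is the only point of rank zero in $Y$. Such a chart is called \emph{centred}, and $\fm$ denotes the ideal of $0\in Y$. It follows that $X_k\setminus X_{k-1}$ is a manifold of dimension $k$. Its components are the \emph{orbits}. Over an orbit $S$ the anchor embeds $T^*S$ in $\sL^*|_S$. In a centred chart $\sL^*|_{B\times0}=T^*B\times\fg^*$, where $\fg=\sL_Y/\fm\sL_Y$ is the isotropy Lie algebra.

\begin{Definition}
The algebroid $\sL$ is \emph{Fuchsian} if for every centred chart and every normalized branch $\nu\colon(\Delta,0)\to(Y_1,0)$ of the curve $Y_1$, some section of $\sL_Y$ induces on the disc $\Delta$ a vector field with a simple zero at $0$.
\end{Definition}

This is the condition of the introduction, since $B\times\Delta$ is the normalization of an orbit closure near a general point of a boundary divisor.

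\begin{Example}
The logarithmic tangent sheaf of a smooth idealized log variety is Fuchsian. The orbits are the log strata and $\sD_\sL$ is the ring of \cite{KT,Ko}.
\end{Example}

\begin{Example}\label{ex:euler}
Let $D$ be an analytic subset of a manifold which near each point is defined by weighted homogeneous equations with positive weights, and let $\sL=\Der(-\log D)$. After splitting at $x$, the Euler field gives a section $\varepsilon$ of $\sL_Y$ acting invertibly on $\fm/\fm^2$. Its zero is isolated, so there are locally finitely many orbits. On a branch of $Y_1$ it induces $c(t)\partial_t$. If $\fm\sO_\Delta=(t^m)$, then $mc'(0)$ is an eigenvalue of $\varepsilon$ on $\fm/\fm^2$. Thus $\sL$ is Fuchsian.
\end{Example}

\begin{Example}
On a Poisson space, $\Omega^1_X$ is a Lie algebroid whose modules are the Poisson modules. If there are locally finitely many leaves, as for symplectic singularities \cite{Kal}, it is Fuchsian, because all orbits have even dimension. The action algebroid of a spherical variety is Fuchsian too: normalized orbit closures are spherical, hence smooth and toroidal in codimension one, and there the group generates the logarithmic tangent sheaf \cite{Br}.
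\end{Example}

\subsection{Holonomic modules}

\begin{Definition}
A coherent $\sD_\sL$-module $\sM$ is \emph{holonomic} if $\dim\Ch\sM|_S\le\dim S$ for every orbit $S$. A closed conic analytic set $\Lambda\subseteq\sL^*$ is \emph{isotropic} if $\Lambda|_S$ is an isotropic subvariety of $T^*S$ for every orbit $S$.
\end{Definition}

For log varieties the first condition is that of \cite{KT}. Recall that the Liouville form vanishes on every subvariety of a conic isotropic variety.

\begin{Proposition}\label{prop:isotropic}
The characteristic variety of a holonomic module is isotropic.
\end{Proposition}

\begin{Lemma}\label{lem:boundary}
In a centred chart let $\Lambda\subseteq\sL^*$ be an irreducible closed conic analytic set. Assume that $\Lambda|_S$ is dense in $\Lambda$ and Lagrangian in $T^*S$ for an orbit $S$ of dimension $d+e$, and that $\Lambda_0=\Lambda|_{B\times0}$ has dimension at most $d$. Then $\Lambda_0$ is an isotropic subvariety of $T^*B$. If $T$ is the image of $\Lambda$ in $X$, then $T\cap(B\times0)$ has codimension at least $e$ in $T$.
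\end{Lemma}

\begin{proof}
We may assume $e>0$. The fibres of $\Lambda\to Y_e$ have dimension at least $d$ at each point, so $\Lambda_0$ has pure dimension $d$. Let $q$ be a smooth point of $\Lambda_0$, and let $u=(u_1,\dots,u_d)$ be functions vanishing at $q$ which restrict to coordinates on $\Lambda_0$. Together with the projection to $Y$ they define a finite surjection from a branch of $\Lambda$ at $q$ onto $\Delta^d\times Y^\flat$, where $Y^\flat$ is an $e$-dimensional branch of $Y_e$. The fibres over $\Delta^d\times0$ are single points.

Fix $c\in\CC^d$, a section $a$ of $\sL_Y$, and points $y_n\to0$ in $Y^\flat\setminus Y_{e-1}$. Pull the finite map back along the discs
\[
t\mapsto\bigl(tc,\ \exp(t\rho(a))y_n\bigr),\qquad |t|<r,
\]
with $r$ small and independent of $n$. Let $C_n$ be the normalization of a one-dimensional component of the pullback, and $m_n$ its degree over the disc. As $C_n$ maps to $\Lambda|_S$, we have $\xi\,dz+\sigma_a\,dt=0$ on $C_n$. As $n\to\infty$, the functions $z,\xi,\sigma_a$ on $C_n$ approach uniformly their values $z_0(t),\xi_0(t),\sigma_0(t)$ on the curve $u=tc$ in $\Lambda_0$. Put $w=z-z_0(t)$. For a cut-off function $\chi(t)\ge0$, Stokes' theorem gives
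\[
\int_{C_n}\chi\, i\,dw\wedge d\bar w=\int_{C_n}|w|^2\, i\,\partial\bar\partial\chi=o(m_n).
\]
On $C_n$ the form $\beta=(\xi_0z_0'+\sigma_0)\,dt$ equals $-\xi\,dw+o(1)\,dt$. Hence $m_n\int\chi\, i\,\beta\wedge\bar\beta=o(m_n)$, the integral being over the disc, and so $\beta=0$. Taking $c=0$ gives $\sigma_a(q)=0$, so that $\Lambda_0\subseteq T^*B$. Taking $a=0$ shows that $\xi\,dz$ vanishes on $\Lambda_0$.

Finally let $m=\dim T\cap(B\times0)$ and choose $q$ where $\Lambda_0\to B$ has rank $m$. We can take $u_1,\dots,u_m$ among the functions $z_i-z_i(q)$. Then the image of $T$ in $\CC^m\times Y$ contains $\Delta^m\times Y^\flat$, so $\dim T\ge m+e$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:isotropic}]
By the lemma it suffices to show that each local component $\Lambda$ of $\Ch\sM$ is generically a Lagrangian in some $T^*S$. In a chart centred below a general point, $\Lambda$ is involutive in $T^*B\times\fg^*$ and has dimension at most $d$. Let $E$ be its tangent space and $V$ that of $T^*B$. The covectors on $V$ which kill the projection of $E$ form a space of dimension at least $d$, and their Hamiltonian vectors lie in $E\cap V$. Hence $E$ is a Lagrangian subspace of $V$. The $\fg^*$-coordinate is therefore locally constant on $\Lambda$, and it vanishes because $\Lambda$ is conic.
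\end{proof}

A chart, centred or not, is \emph{adapted} to an isotropic set $\Lambda$ if $\Lambda\cap\{\xi=0\}$ lies in the zero section. A centred chart becomes adapted after shrinking it around any given point of $B\times0$. In an adapted chart $\Lambda$ is finite over its image $W\subseteq T^*B\times Y$, and all fibres $W_y\subseteq T^*B$ are isotropic. If the chart is adapted to $\Ch\sM$, then $\sM$ is $\sD_p$-coherent, its good filtrations remain good over $\sD_p$, and $W$ is its relative characteristic variety.

\subsection{Regularity and local cohomology}

\begin{Definition}
A holonomic module $\sM$ is \emph{regular} if, in every centred chart, the holonomic $\sD_B$-module $\sM/\fm\sM$ is regular. We write $\Dh$ and $\Drh$ for the categories of bounded complexes with holonomic and regular holonomic cohomology.
\end{Definition}

It suffices to test one chart at each point. Indeed $\fg$ acts on $\sM/\fm\sM$ by $\sD_B$-endomorphisms, so locally through a finite-dimensional algebra. If this module is regular, it is locally an iterated extension of modules $\sN\otimes_\sO\sE$, with $\sN$ a regular holonomic D-module on the orbit and $\sE$ a connection on the orbit. Such modules are regular in any chart.

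By the Artin--Rees lemma, the coherent $\sD_p$-modules $\sP$ for which $\sP/\fm\sP$ is regular holonomic are closed under subquotients and extensions. Hence the same holds for regular holonomic $\sD_\sL$-modules. It also follows that they are stable under tensoring with a connection, and that $\CC\Lotimes_{\sO_Y}\sM$ has regular holonomic cohomology over $\sD_B$ if $\sM$ is regular.

If $Z=\{f_1=\dots=f_m=0\}$, let $\sN(*Z)$ be the \v Cech complex $\bigoplus\sN[1/f_i]\to\bigoplus\sN[1/f_if_j]\to\cdots$. It is a complex of $\sD_\sL$-modules and fits in a triangle
\[
R\Gamma_{[Z]}\sN\to\sN\to\sN(*Z).
\]

\begin{Lemma}\label{lem:loccoh}
Let $\sN$ be holonomic and $Z=X_k$. Each $H^i_{[Z]}\sN$ is an increasing union of holonomic submodules $\sG_n$ supported on $Z$, with $\Ch\sG_n\subseteq\Ch\sN$. They are regular if $\sN$ is.
\end{Lemma}

\begin{proof}
Let $\sI$ be the ideal of $Z$ and $\sG_n$ the image of $\underline{\operatorname{Ext}}^i_\sO(\sO/\sI^n,\sN)$. These images exhaust $H^i_{[Z]}\sN$. In an adapted chart $\sI$ comes from $Y$. A free resolution of $\sO_Y/\sI^n$ exhibits $\sG_n$ as a $\sD_p$-subquotient of some $\sN^r$, coherent by noetherianity. Since $\sI^n$ is stable, a section $a$ of $\sL_Y$ lifts to an operator on the resolution satisfying the Leibniz rule. The induced operator on $\sN^r$ is $a$ plus a matrix over $\sO_Y$, and by functoriality it induces the action of $a$ on local cohomology. Thus $\sG_n$ is a $\sD_\sL$-submodule, and $\gr\sG_n$ is a subquotient of $(\gr\sN)^r$ compatibly with all symbols. The assertions follow.
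\end{proof}

\section{The comparison theorem}

Locally embed $X$ in a manifold $\tilde X$. The sheaf $\sA=\sO_X\otimes_{\sO_{\tilde X}}\sD_{\tilde X}$ of differential operators from $\sO_{\tilde X}$ to $\sO_X$ is a $(\sD_\sL,\sD_{\tilde X})$-bimodule. For coherent $\sM$ put
\[
\sK(\sM,\sN)=\RHom_{\sD_\sL}(\sM,\ \sN\otimes_{\sO_X}\sA),
\]
where $\sL$ acts diagonally on the tensor product. This is a bounded below complex of $\sD_{\tilde X}$-modules. Resolving $\sM$ by free modules of finite rank, one finds
\begin{equation}\label{eq:K}
\begin{aligned}
\sK(\sM,\sN)\Lotimes_{\sD_{\tilde X}}\sO_{\tilde X}&=\RHom_{\sD_\sL}(\sM,\sN),\\
\sK(\sM,\sN)(*Z)&=\sK(\sM,\sN(*Z)),
\end{aligned}
\end{equation}
and that $\sK(\sM,-)$ commutes with increasing unions.

\begin{Theorem}\label{thm:comparison}
Let $\sL$ be Fuchsian and let $\sM,\sN$ be regular holonomic. Then $\sK(\sM,\sN)$ has regular holonomic cohomology. Consequently, if $j$ is the inclusion of the complement of a closed analytic set $Z$, then
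\[
\RHom_{\sD_\sL}(\sM,\sN(*Z))\cong Rj_*j^{-1}\RHom_{\sD_\sL}(\sM,\sN).
\]
\end{Theorem}

The second assertion follows from the first by \eqref{eq:K} and the classical comparison theorem.

\subsection{Finiteness}

\begin{Lemma}\label{lem:coherence}
Let $\sM,\sN$ be coherent, with $\Ch\sM\cap\Ch\sN$ contained in the zero section. Then the cohomology of $\sK(\sM,\sN)$ is coherent, with characteristic variety in $(\rho^*)^{-1}(\Ch\sM+\Ch\sN)$. Here $\rho^*\colon T^*\tilde X|_X\to\sL^*$ is dual to the anchor.
\end{Lemma}

\begin{proof}
Use a filtered free resolution of $\sM$ and the tensor product filtration on $\sN\otimes\sA$. The module $\gr(\sN\otimes\sA)$ is coherent on the space of pairs $(\alpha,\zeta)\in\sL^*\times_XT^*\tilde X|_X$ and is supported where $\alpha\in\Ch\sN$. The ring $\gr\sD_\sL$ acts on it through $(\alpha,\zeta)\mapsto\alpha+\rho^*\zeta$. Hence the cohomology of the associated graded complex is coherent and supported on
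\[
\{(\alpha,\zeta):\alpha\in\Ch\sN,\ \alpha+\rho^*\zeta\in\Ch\sM\}.
\]
By hypothesis this set is finite over $T^*\tilde X$. The associated graded of the cohomology of $\sK(\sM,\sN)$ is a subquotient of this cohomology, which proves the lemma.
\end{proof}

If $\Lambda$ is isotropic, then so is $(\rho^*)^{-1}\Lambda\subseteq T^*\tilde X$, as one checks over each orbit.

In a chart let $\DR_p\sM=\Omega^\bullet_p\otimes\sM$ be the relative de Rham complex. It is a complex of $p^{-1}\sD_{\sL_Y}$-modules, and $\DR_p$ is right adjoint to the exact functor $\sO_X\otimes_{p^{-1}\sO_Y}-$.

\begin{Proposition}[Schapira--Schneiders]\label{prop:finite}
Let $\sM$ be holonomic, and consider a chart adapted to $\Ch\sM$ and a point $(b,y)$ in it. Then $\MS(\DR_p\sM|_{B\times y})\subseteq W_y$. For every sufficiently small closed ball $\bar B$ around $b$, the complex $Rp_*((\DR_p\sM)_{\bar B\times Y})$ has $\sO_Y$-coherent cohomology near $y$. In particular the cohomology stalks of $\DR_p\sM$ are finite over $\sO_Y$.
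\end{Proposition}

\begin{proof}
Embed $Y$ in a polydisc. By \cite[\S2]{SS}, the microsupport of the relative de Rham complex of a coherent $\sD_p$-module lies in the preimage of its relative characteristic variety. The first assertion follows by \cite[Corollary~6.4.4]{KS}. As $W_y$ is isotropic, small spheres around $b$ are non-characteristic for $W_y$, hence for the nearby fibres. The finiteness theorem for relative elliptic pairs \cite[Theorem~4.2]{SS} states that, for a module with a good filtration, the direct image over a compact set with non-characteristic boundary is then coherent. Its stalk at $y$ is the stalk of $\DR_p\sM$ at $(b,y)$ by the microlocal Morse lemma.
\end{proof}

\subsection{Criteria for regularity}

For a holonomic module $\sK$ on a manifold put $\Irr_f\sK=R\Gamma_{\{f=0\}}\DR(\sK[1/f])$. It vanishes if $\sK$ is regular. We use two theorems of Mebkhout \cite[\S\S3--4]{Me2}. The positivity theorem says that $\Irr_f$ is, up to a shift, an exact functor to perverse sheaves. The regularity criterion concerns a module $\sK$ with irreducible support $T$ such that $T\setminus\{f=0\}$ is smooth and nonempty and $\sK$ is given there by a flat bundle. It says that $\sK[1/f]$ is regular if $\Irr_f\sK$ is supported in codimension at least two in $T$; compare \cite[II.4.1]{De}.

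\begin{Lemma}\label{lem:criteria}
\leavevmode
\begin{enumerate}
\item A simple holonomic germ which is regular outside an analytic subset of codimension at least two in its support is regular.
\item If $\sK$ is holonomic, regular where $f\ne0$, and $\Irr_f\sK=0$, then $\sK[1/f]$ is regular.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (i) choose any $f$ as in the criterion; the module embeds in its localization. For (ii), positivity reduces us to a simple germ whose support $T$ is not contained in $\{f=0\}$. Choose $g$ vanishing on the singularities of $T$ and $\sK$ in $\{f\ne0\}$, but on no component of $T\cap\{f=0\}$. Then $\Irr_{fg}\sK$ is supported on $T\cap\{f=g=0\}$ and the criterion applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:comparison}}

We work in a centred adapted chart and argue by induction on $\dim Y$, for all Fuchsian algebroids at once. Thus the theorem holds away from $B\times0$.

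\emph{Reduction to the non-characteristic case.} Let $q_1,q_2\colon B\times B\times Y\to B\times Y$ be the projections and $\delta$ the diagonal embedding. The characteristic varieties of $q_1^*\sM$ and $q_2^*\sN$ meet only in the zero section. Their sum is a finite image of $\Ch\sM\times_Y\Ch\sN$, and it is isotropic since Liouville forms add. The local cohomology of $q_2^*\sN$ along the diagonal is $\delta_+\sN[-d]$, and the de Rham complex of $\delta_+\sN$ relative to $q_1$ is $\sN[-d]$. By \eqref{eq:K} and adjunction,
\[
\sK(\sM,\sN)=q_{1+}R\Gamma_{[\operatorname{im}\delta]}\,\sK(q_1^*\sM,q_2^*\sN)[2d].
\]
Both operations preserve regular holonomicity, since $q_1$ is proper on the diagonal. We may therefore assume that $\Ch\sM\cap\Ch\sN$ lies in the zero section and that $\Lambda=\Ch\sM+\Ch\sN$ is isotropic. By Lemma~\ref{lem:coherence}, $\sK=\sK(\sM,\sN)$ then has holonomic cohomology. These assumptions persist when $\sN$ is replaced by a subquotient or by one of the modules of Lemma~\ref{lem:loccoh}. We will use that a coherent filtered colimit of regular holonomic modules is regular.

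\emph{Case 1: $\sN$ is supported on $B\times0$.} We may assume $\fm\sN=0$. The Rees ring $\bigoplus\fm^n\sD_{\sL,x}$ is noetherian, so by Artin--Rees injective hulls of $\fm$-torsion $\sD_{\sL,x}$-modules are $\fm$-torsion. Hence
\[
H^i\sK=\varinjlim H^i\sK(\sM/\fm^n\sM,\sN).
\]
It is thus enough to treat $\sM=\sM'\otimes V'$ and $\sN=\sN'\otimes V$, with $\sM',\sN'$ regular holonomic on $B$ and $V',V$ finite-dimensional $\fg$-modules. In this case $\sK(\sM,\sN)$ is the direct image under $B\times0\to\tilde X$ of
\[
\RHom_{\sD_B}(\sM',\sN'\otimes_\sO\sD_B)\otimes_\CC R\!\operatorname{Hom}_{\sD_{\sL_Y,0}}(V',V).
\]
The first factor is a shift of the derived tensor product of $\sN'$ with the dual of $\sM'$, so it is regular. The second is finite-dimensional in each degree.

\emph{Case 2: $\sN$ is supported on $B\times Y_1$.} We may assume that $\sN$ is killed by the ideal of $Y_1$. By Case 1 and Lemma~\ref{lem:loccoh}, $R\Gamma_{[B\times0]}\sK$ is regular. It remains to treat $\sK(*(B\times0))$. For a branch $\nu\colon B\times\Delta\to B\times Y_1$ let $\sD^{\log}$ be the ring of operators on $B\times\Delta$ which are logarithmic along $t=0$, and put
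\[
\sK^{\log}=\RHom_{\nu^{-1}\sD_\sL}(\nu^{-1}\sM,\ \nu^*\sN\otimes_\sO\sD^{\log}).
\]
Then $\sK(*(B\times0))$ is the sum over the branches of $\nu_+(\sK^{\log}[1/t])$. The proof of Lemma~\ref{lem:coherence} applies with $\sD^{\log}$ in place of $\sA$. So each cohomology module $\sP$ of $\sK^{\log}$ is coherent, with characteristic variety in the preimage of $\Lambda$. Since $\sL$ is Fuchsian, the logarithmic cotangent bundle embeds in $\nu^*\sL^*$. Hence $\sP$ is holonomic for the logarithmic algebroid of $B\times\Delta$.

The D-module $\sP[1/t]$ is the localization of a coherent D-module which is holonomic for $t\ne0$, so it is holonomic \cite{Ka1}. By induction it is regular for $t\ne0$. Let $\sE=Rp_*((\DR_p\sP)_{\bar B\times\Delta})$ for a small closed ball around $b$. By Proposition~\ref{prop:finite} its cohomology sheaves are coherent near $0$, and they carry an action of $t\partial_t$. Fuchs's theorem gives
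\[
R\Gamma_{\{0\}}\bigl(\sE[1/t]\xrightarrow{t\partial_t}\sE[1/t]\bigr)=0 .
\]
Proper direct image commutes with inverting $t$. So the colimit of these complexes, as $\bar B$ shrinks, is the stalk of $\Irr_t\sP[1/t]$ at $(b,0)$. By Lemma~\ref{lem:criteria}(ii), $\sP[1/t]$ is regular.

\emph{The general case.} By Case 2 and Lemma~\ref{lem:loccoh}, $R\Gamma_{[B\times Y_1]}\sK$ is regular. It suffices to show that every simple constituent of a germ of $H^i\sK$ whose support $T$ is not contained in $B\times Y_1$ is regular. The general point of $T$ lies in an orbit $S$ of dimension $d+e$ with $e\ge2$. The conormal variety of $T$ lies in $(\rho^*)^{-1}\Lambda$, so the conormal variety of $T\cap S$ in $S$ is a component of $\Lambda|_S$. Lemma~\ref{lem:boundary}, applied to its closure, shows that $T\cap(B\times0)$ has codimension at least two in $T$. We conclude by induction and Lemma~\ref{lem:criteria}(i).
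\qed

\section{Constructible complexes}

A $\sD_\sL$-module is \emph{locally finite} if each of its stalks is a union of $\sO_{X,x}$-finite submodules, that is, of germs of connections. These modules are closed under subquotients, extensions and sums. Each is a quotient of a sum of modules $j_!\sE$, with $\sE$ a connection on an open subset and $j_!$ the extension by zero. Let $\Dlf$ be the localizing subcategory of $\mathbf D(\sD_\sL)$ generated by the $j_!\sE$. Its bounded objects are the bounded complexes with locally finite cohomology.

For such a complex $\sF$, the relative Poincar\'e lemma gives $\sF=\sO_X\otimes_{p^{-1}\sO_Y}\DR_p\sF$ in every chart. In a centred chart we put
\[
\sF_B=\DR_p\sF|_{B\times0}.
\]
This is a complex of sheaves on $B$ with coefficients in the fixed ring $\sD_{\sL_Y,0}$.

\begin{Definition}\label{def:constructible}
A bounded complex $\sF\in\Dlf$ is \emph{constructible} if locally on $X$ there is an isotropic set $\Lambda$ such that in every centred chart:
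\begin{enumerate}[label=(C\arabic*)]
\item $\MS(\sF_B)\subseteq\Lambda|_{B\times0}$;
\item for each $b\in B$ and every sufficiently small closed ball $\bar B$ around $b$, the cohomology sheaves of $Rp_*((\DR_p\sF)_{\bar B\times Y})$ are connections near $0\in Y$.
\end{enumerate}
These complexes form a triangulated category $\Dc$. We call $\sF$ \emph{perverse} if in every centred chart
\[
\CC\Lotimes_{\sO_{Y,0}}\sF_B\in{}^{\mathrm p}\mathbf D^{\le d}
\quad\text{and}\quad
\RHom_{\sO_{Y,0}}(\CC,\sF_B)\in{}^{\mathrm p}\mathbf D^{\ge d}.
\]
\end{Definition}

By (C1), the stalk at $0$ of the direct image in (C2) is the stalk of $\sF_B$ at $b$. So (C2) says that this stalk consists of germs of connections, and that their continuation to a nearby $y\in Y$ computes the cohomology of the Milnor fibre $\bar B\times y$.

\begin{Example}
If $\sL$ is the tangent sheaf of a manifold, the locally finite modules are the $\sO_X\otimes_\CC F$ with $F$ any sheaf of vector spaces. Conditions (C1) and (C2) are then the microlocal characterization of $\CC$-constructibility \cite[Theorem~8.5.5]{KS}.
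\end{Example}

\begin{Lemma}\label{lem:compact}
Let $\sF$ be constructible and let $\sG=\bigcup\sG_n$ be as in Lemma~\ref{lem:loccoh}. Then $\RHom_{\sD_\sL}(\sF,\sG)=\varinjlim\RHom_{\sD_\sL}(\sF,\sG_n)$.
\end{Lemma}

\begin{proof}
Locally choose a $\mu$-stratification of $\tilde X$, compatible with the orbits, whose conormal bundles cover $(\rho^*)^{-1}(\Lambda\cup\Ch\sN)$. By (C1) the cohomology of $\sF_B$ is locally constant on strata, and by (C2) its stalks are germs of connections. So $\sF$ is an iterated extension of shifts of sheaves $\iota_!\sF'$, where $\iota$ is the inclusion of a stratum and $\sF'$ is locally the restriction of a connection $\sE$. For such a sheaf, $\RHom_{\sD_\sL}(\iota_!\sF',\sG_n)$ is obtained by applying $R\iota_*$ to a complex which is locally $\iota^!\RHom_{\sD_\sL}(\sE,\sG_n)$.

The functor $\RHom_{\sD_\sL}(\sE,-)$ commutes with the colimit. By Lemma~\ref{lem:coherence} and \eqref{eq:K}, its values on the $\sG_n$ have locally constant cohomology on strata. On uniformly bounded below complexes with this property, $\iota^!$ and $R\iota_*$ commute with filtered colimits, because their stalks are computed on compact links which depend only on the stratification.
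\end{proof}

\begin{Lemma}\label{lem:localize}
Let $\sL$ be Fuchsian, $\sN\in\Drh$ and $\sF\in\Dlf$. With $j$ and $Z$ as in Theorem~\ref{thm:comparison},
\[
\RHom_{\sD_\sL}(\sF,\sN(*Z))\cong Rj_*j^{-1}\RHom_{\sD_\sL}(\sF,\sN).
\]
\end{Lemma}

\begin{proof}
By Theorem~\ref{thm:comparison} the cone of $\sN(*Z)\to Rj_*j^{-1}\sN$ is killed by $\RHom_{\sD_\sL}(\sE,-)$ for all local connections $\sE$. These generate $\Dlf$.
\end{proof}

\section{The de Rham functor}

\begin{Definition}
The \emph{de Rham functor} $\DR_\sL\colon\mathbf D(\sD_\sL)\to\Dlf$ is the right adjoint of the inclusion.
\end{Definition}

It exists because $\Dlf$ is generated by a set of objects. It commutes with restriction to open subsets, because extension by zero preserves $\Dlf$.

\begin{Theorem}\label{thm:main}
If $\sL$ is Fuchsian, then $\DR_\sL\colon\Drh\to\Dc$ is an equivalence. It restricts to an equivalence between regular holonomic modules and perverse complexes.
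\end{Theorem}

In this section we prove everything except essential surjectivity.

\subsection{Constructibility and perversity}

The next proposition needs neither regularity nor the Fuchsian condition.

\begin{Proposition}\label{prop:DR}
Let $\sM\in\Dh$ and $\sF=\DR_\sL\sM$.
\begin{enumerate}
\item In every chart adapted to $\Ch\sM$ one has $\sF=\sO_X\otimes_{p^{-1}\sO_Y}\DR_p\sM$ and $\DR_p\sF=\DR_p\sM$. The complex $\sF$ is constructible.
\item $\sF$ is perverse if and only if $\sM$ is concentrated in degree $0$. If $\sF$ lies in degrees $[a,a']$, then $\sM$ lies in degrees $[a-\dim X,a']$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By Proposition~\ref{prop:finite} the complex $\sO_X\otimes\DR_p\sM$ has locally finite cohomology. The cone of its map to $\sM$ is killed by $\DR_p$, hence by $\RHom_{\sD_\sL}(p^*\sE,-)$ for all $\sE$. Every connection is locally of the form $p^*\sE$, so this map is the counit of the adjunction. Conditions (C1) and (C2), with $\Lambda=\Ch\sM$, are now Proposition~\ref{prop:finite}.

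The two complexes in the definition of perversity are the de Rham complexes of $\CC\Lotimes_{\sO_Y}\sM$ and $\RHom_{\sO_Y}(\CC,\sM)$, which have holonomic cohomology over $\sD_B$. So $\sF$ is perverse exactly when these always lie in degrees $\le0$ and $\ge0$ respectively. This holds if $\sM$ is a module. Conversely, let $\sP$ be the top cohomology of $\sM$, and centre a chart at a point of maximal rank in its support. There $\sP$ is killed by a power of $\fm$, so $\sP/\fm\sP\ne0$ is the top cohomology of $\CC\Lotimes\sM$. In the same way $\RHom(\CC,\sM)$ detects the bottom cohomology. This proves both parts of (ii).
\end{proof}

\subsection{Full faithfulness}

\begin{Lemma}\label{lem:bar}
In a chart let $\sN$ be a $\sD_\sL$-module and $\sC$ a bounded above complex of $\sD_\sL$-modules. If $\RHom_{\sD_p}(\sC,\sN)=0$, then $\RHom_{\sD_\sL}(\sC,\sN)=0$.
\end{Lemma}

\begin{proof}
The $\sD_p$-bimodule $\sD_\sL$ has an increasing filtration with quotients $\sD_p\otimes_{\sO_Y}\gr_i\sD_{\sL_Y}$. Resolving the coherent sheaves $\gr_i\sD_{\sL_Y}$ by free ones, we see that $\sC_1=\sD_\sL\Lotimes_{\sD_p}\sC$ also satisfies the hypothesis. So does the cone $\sC'$ of $\sC_1\to\sC$, whose top cohomology lies in a lower degree than that of $\sC$. By adjunction $\RHom_{\sD_\sL}(\sC_1,\sN)=0$, so $\RHom_{\sD_\sL}(\sC,\sN)=\RHom_{\sD_\sL}(\sC',\sN)$. Iterating, this complex lies in arbitrarily high degrees.
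\end{proof}

\begin{Proposition}\label{prop:ff}
If $\sL$ is Fuchsian, then $\DR_\sL$ is fully faithful on $\Drh$.
\end{Proposition}

\begin{proof}
Let $\sM,\sN$ be regular holonomic modules and let $\sC$ be the cone of $\DR_\sL\sM\to\sM$. By adjunction it suffices to prove $\RHom_{\sD_\sL}(\sC,\sN)=0$. We use induction on an integer $k$ such that $\sN$ is supported on $X_k$. Put $Z=X_{k-1}$.

By induction and Lemmas~\ref{lem:loccoh} and~\ref{lem:compact}, $\RHom(\sC,R\Gamma_{[Z]}\sN)=0$. By Theorem~\ref{thm:comparison} and Lemma~\ref{lem:localize}, $\RHom(\sC,\sN(*Z))=Rj_*j^{-1}\RHom(\sC,\sN)$. We may therefore work in a chart centred at a point of rank $k$, and assume $\fm\sN=0$. Then
\[
\RHom_{\sD_p}(\sC,\sN)=\RHom_{\sD_B}(\CC\Lotimes_{\sO_Y}\sC,\ \sN).
\]
By Proposition~\ref{prop:DR}, $\CC\Lotimes\sC$ is the cone of $\sO_B\otimes_\CC\DR\sP\to\sP$, where $\sP=\CC\Lotimes\sM$ has regular holonomic cohomology. The classical correspondence gives
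\[
\RHom_{\sD_B}(\sP,\sN)=\RHom_\CC(\DR\sP,\DR\sN)=\RHom_{\sD_B}(\sO_B\otimes\DR\sP,\sN).
\]
Hence $\RHom_{\sD_p}(\sC,\sN)=0$, and Lemma~\ref{lem:bar} applies.
\end{proof}

\begin{Proposition}
If $\sL$ is not Fuchsian, the de Rham functor of the product of $\sT_\CC$ and $\sL$ fails to be fully faithful on regular holonomic complexes over some open subset of $\CC\times X$.
\end{Proposition}

\begin{proof}
Choose a centred chart and a branch $\nu$ of $Y_1$ on which $\sL_Y$ acts by multiples of $t^2\partial_t$. Then $\sE=\nu_*(\sO_\Delta e^{1/t})$ is a connection on $Y$, which we pull back to $\CC\times B\times Y$. Let $w$ be the coordinate on $\CC$, and let $f\in\fm$ be nonzero on the branch. The modules
\[
\sM=\sO[1/w]/\sO,\qquad \sN=\sE[1/(w-f)]/\sE
\]
are regular holonomic, and $\DR_\sL\sM=\sO_{\{w=0\}}[-1]$, the sheaf-theoretic restriction. On the support of $\sN$ the equation $w=0$ cuts out the intersection with the orbit $\CC\times B\times0$.

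Suppose the functor were fully faithful on all open subsets. With $\sC$ as above, Lemmas~\ref{lem:loccoh} and~\ref{lem:compact} would give $\RHom(\sC,\sN[1/w])=0$. Since also $\RHom(\sM,\sN[1/w])=0$, we would get $R\Gamma_{\{w=0\}}\RHom(\sO,\sN[1/w])=0$. Up to a shift, $\RHom(\sO,\sN[1/w])$ is the complex $\RHom_{\sD_\sL}(\sO_X,\sE[1/f])$ placed on the graph of $f$. So every flat section of $\sE$ on the punctured disc would be meromorphic. This is false for the section with coefficient $e^{-1/t}$.
\end{proof}

\section{Essential surjectivity}

Throughout this section $\sL$ is Fuchsian. We fix $k$, put $Z=X_{k-1}$ and $S=X_k\setminus Z$, and write $j$ for the inclusion of $X\setminus Z$. We work in a chart centred at a point $x\in X_k$ and adapted to an isotropic set $\Lambda$. Thus $S=B\times S_Y$, where $S_Y=Y_e\setminus Y_{e-1}$ and $e=k-d$. A complex on $X\setminus Z$ is \emph{extendable} if near $x$ it is the restriction of an object of $\Drh$.

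\subsection{Lattices}

A $\sD_S$-module is a $\sD_\sL$-module on $X\setminus Z$ by means of the anchor.

\begin{Proposition}\label{prop:lattice}
Every regular holonomic $\sD_S$-module $\sN$ with $\Ch\sN\subseteq\Lambda$ is the restriction of a regular holonomic $\sD_\sL$-module near $x$.
\end{Proposition}

We first consider normal crossings. Let $Y'$ be a manifold of dimension $e$ with a normal crossings divisor $D$, and let $\sN'=\sN'(*D)$ be regular holonomic on $B\times Y'$. A \emph{lattice} is a coherent submodule $\sM'$ over the logarithmic differential operators with $\sM'(*D)=\sN'$. Ginsburg's theorem states that $\Ch\sM'$ is the closure, in the logarithmic cotangent bundle, of the part of $\Ch\sN'$ over $Y'\setminus D$. See \cite[Appendix~A]{Gi2}, and \cite[Theorem~1.6]{Wu} for the analytic case.

\begin{Lemma}\label{lem:snc}
Suppose that over $Y'\setminus D$ the variety $\Ch\sN'$ maps finitely into a closed conic analytic set $W'\subseteq T^*B\times Y'$ whose fibres over $Y'$ have dimension at most $d$. Then for every lattice, $\Ch\sM'$ maps finitely into $W'$.
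\end{Lemma}

\begin{proof}
Take a component of $\Ch\sN'$ over $Y'\setminus D$, and let $\hat W$ be the normalization of the closure of its image. It has dimension $d+e$, so $\hat W\to Y'$ is generically a submersion. Let $v$ be a local logarithmic vector field on $Y'$. The Liouville form vanishes on the component, so at a general point
\[
\sigma_v=-(\xi\,dz)(\hat v)
\]
for any lift $\hat v$ of $v$ to $\hat W$. Thus $\sigma_v$ descends to $\hat W$, and it is holomorphic over $Y'\setminus D$ by finiteness and normality.

Let $H\subseteq\hat W$ be a prime divisor over $D$. By the bound on the fibres, $H\to D$ is generically a submersion. At a general point of $H$ we can thus write $D=\{y_1=0\}$ and $y_1=u^m$, where $u,y_2,\dots,y_e$ are part of a coordinate system on $\hat W$. Then $v$ has a holomorphic lift, so $\sigma_v$ is holomorphic there. By normality it is holomorphic on $\hat W$. Being homogeneous of degree one, it is locally bounded by a multiple of $|\xi|$. Now apply Ginsburg's theorem.
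\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lattice}]
Let $\pi\colon Y'\to\overline{S_Y}$ be a canonical resolution \cite{BM} which is an isomorphism over $S_Y$ and has normal crossings boundary $D$. Local flows lift, so $\sL_Y$ acts on $Y'$ by logarithmic vector fields. Since $\Ch\sN\subseteq\Lambda$, the extension by zero of $\DR\sN$ is constructible on $B\times Y'$. So $\sN$ extends to a regular holonomic module $\sN'=\sN'(*D)$. Near the compact fibre over $x$, this module is generated by a coherent $\sO$-submodule \cite{KK}. The latter generates a lattice $\sM'$ with a good filtration.

Put $\sM=\pi_*\sM'$, with the direct image filtration. Then $\gr\sM\subseteq\pi_*\gr\sM'$. By Lemma~\ref{lem:snc}, applied to the pullback of $W$, and by Grauert's theorem, $\gr\sM$ is coherent over $\sO_X[\xi]$ and supported in $W$. Hence $\sM$ is holonomic. It extends $\sN$ and has no sections supported on $Z$.

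It remains to prove regularity at the points of $Z$. The construction has the same form in a chart centred at any such point, since the additional coordinate vector fields lift to $Y'$. So it is enough to show that $\sM/\fm\sM$ is regular. Suppose that its germ at $b$ has an irregular simple constituent. Germs of holonomic $\sD_B$-modules have finite length and finite-dimensional morphism spaces. There is therefore an exact linear functor $\Phi$ from them to vector spaces, whose dimension is the multiplicity of this constituent. For a coherent $\sD_p$-module $\sP$ with $\sP/\fm\sP$ holonomic put
\[
\Phi(\sP)=\varprojlim\Phi(\sP/\fm^n\sP).
\]
This is a finite $\widehat\sO_{Y,0}$-module. It depends exactly on $\sP$ by Artin--Rees, and it commutes with base change in $Y$.

By assumption $\Phi(\sM)\ne0$. Let $\fp$ be a minimal prime of its support. Generators of the ideal $\sI$ of $Y_{e-1}$ define an injection $\sM\to\sM^m$. So $\Phi(\sM)$ has no $\sI$-torsion, and $\fp\not\supseteq\sI$. The algebroid $\sL_Y$ acts on $\Phi(\sM)$ with the Leibniz rule, so it preserves $\fp$. As $\fp\not\supseteq\sI$, it induces $e$ generically independent derivations of $\widehat\sO_{Y,0}/\fp$. This ring therefore has dimension at least $e$, and $\fp$ is the ideal of a branch of $\overline{S_Y}$. Choose an arc $\gamma\colon(\Delta,0)\to(Y,0)$ in this branch with $\gamma(\Delta^*)\subseteq S_Y$. Then $\Phi(\gamma^*\sM)$ is not a torsion $\CC[[t]]$-module.

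On the other hand $\gamma^*\sM[1/t]$ is the pullback of $\sN'$ along the lift of $\gamma$, so it is regular holonomic on $B\times\Delta$. Let $V_0$ be a step of its Kashiwara--Malgrange filtration. By Lemma~\ref{lem:snc} it is coherent over the relative differential operators. The quotient $V_0/tV_0$ is an extension of nearby cycle modules, so it is regular and $\Phi(V_0)=0$. Modulo its $t$-torsion, $\gamma^*\sM$ embeds in $t^{-c}V_0\cong V_0$ for some $c$. Hence $\Phi(\gamma^*\sM)$ is torsion, a contradiction.
\end{proof}

\subsection{Some reduction steps}

By Proposition~\ref{prop:ff} the essential image of $\Drh$ is closed under cones and direct summands. Membership in it is a local condition: local preimages glue, and they are uniformly bounded by Proposition~\ref{prop:DR}(ii).

\begin{Lemma}\label{lem:orbit}
Let $\sF$ be constructible with respect to $\Lambda$ and supported on $X_k$. Then $j^{-1}\sF=\DR_\sL\sP$ for a regular holonomic complex $\sP$ on $X\setminus Z$, supported on $S$, with $\Ch\sP\subseteq\Lambda$.
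\end{Lemma}

\begin{proof}
In a chart centred at a point of $S$, the complex $\sF$ is determined by $\sF_B$. The connections in (C2) are supported at $0$, so $\sF_B$ has finite-dimensional stalks. Locally $\sD_{\sL_Y,0}$ acts on each of its cohomology sheaves through a finite-dimensional algebra. Hence $\sF_B$ is an iterated extension of shifts of sheaves $G\otimes V$, with $G$ a $\CC$-constructible sheaf and $V$ a simple $\fg$-module. By the classical correspondence $G=\DR\sN$ for a regular holonomic complex $\sN$, and $\sN\otimes V$ is a preimage of $G\otimes V$. This gives $\sP$. Finally $\Ch\sP=\MS(\sF_B)$ by \cite[Theorem~11.3.3]{KS}.
\end{proof}

\begin{Lemma}\label{lem:roof}
Let $\sF\in\Dc$, $\sM\in\Drh$ and $\phi\colon j^{-1}\sF\to j^{-1}\DR_\sL\sM$. Near $x$ there is a triangle $\sF'\to\sF\to\DR_\sL\sQ$, with $\sQ\in\Drh$ supported on $Z$, such that $\phi$ extends to $\sF'\to\DR_\sL\sM$. In particular the cone of a morphism between extendable complexes is extendable.
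\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:localize}, $\phi$ gives a morphism $\sF\to\sM(*Z)$. The obstruction to lifting it to $\sM$ is a morphism $\sF\to R\Gamma_{[Z]}\sM[1]$. The target is a finite iterated extension of shifts $\sG[i]$ of modules as in Lemma~\ref{lem:loccoh}. By Lemma~\ref{lem:compact} the map from $\sF$ to the last quotient $\sG[i]$ factors near $x$ through some $\sG_n[i]$. Replace $\sF$ by the fibre of $\sF\to\DR_\sL\sG_n[i]$. The obstruction then factors through a shorter extension, and after finitely many steps it vanishes. The last assertion follows by full faithfulness, taking $\sF$ in the essential image.
\end{proof}

Now assume $e>0$. Near $y\in S_Y$ choose a centred chart $B'\times Y''$ of $Y$, with isotropy algebra $\fg$. Over $B\times B'$ the kernel $\fk$ of the anchor of $\sL|_S$ is $\sO\otimes\fg$. A regular holonomic module $\sP$ killed by the ideal of $S$ is there a regular holonomic D-module with a commuting, locally finite action of $\fg$. We call $\sP$ \emph{$\fk$-semisimple} if it is locally of the form $\bigoplus\sN_V\otimes V$ with simple $\fg$-modules $V$. The $V$ which occur are its \emph{types} at $y$.

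The largest $\fk$-semisimple submodule does not depend on the chart. It is the sum of the images of the evaluation maps $\sHom_\fk(\sE,\sP)\otimes\sE\to\sP$, over local connections $\sE$ on $S$ with $\fk$-simple fibres. It follows that a simple regular holonomic module on $X\setminus Z$ supported on $S$ is killed by the ideal of $S$ and is $\fk$-semisimple.

The germs at $y$ of connections supported on $S_Y$ form a category of finite length, with simple objects $\sO_{B'}\otimes V$. We call $V$ \emph{admissible} if $\sO_{B'}\otimes V$ is a subquotient of the germ of a connection defined on all of $Y$ and supported on $Y_e$.

\begin{Lemma}\label{lem:admissible}
Let $\sP$ be a simple regular holonomic module on $X\setminus Z$, supported on $S$, with $\Ch\sP\subseteq\Lambda$. If one of its types is admissible, then all its types at all points are, and $\sP$ is a direct summand of an extendable module.
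\end{Lemma}

\begin{proof}
Let the type $V$ occur in a connection $\sE$ on $Y$. Passing to a subquotient, we may assume that $\sE$ is a torsion-free module on a reduced irreducible component of $Y_e$. The sections of $\sL_Y$ whose anchor vanishes on this component generate a coherent subalgebra of $\underline{\operatorname{End}}_\sO(\sE)$. The kernel $\mathfrak n$ of its trace form is coherent and $\sL_Y$-stable, and over $S_Y$ it is the nilradical. Replacing $\sE$ by a suitable $\mathfrak n^i\sE/\mathfrak n^{i+1}\sE$, we may assume that $\sE$ is $\fk$-semisimple over $S_Y$.

Pull $\sE$ back to $X$ and let $\sN=\sHom_\fk(\sE,\sP)$. This is a regular holonomic $\sD_S$-module with $\Ch\sN\subseteq\Lambda$. By Proposition~\ref{prop:lattice}, $\sN\otimes\sE$ is extendable. Tensor products of finite-dimensional semisimple representations are semisimple in characteristic zero, so $\sN$ is canonically a direct summand of $\sP\otimes\sE^\vee$. The composite
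\[
\sP\to\sP\otimes\sE^\vee\otimes\sE\to\sN\otimes\sE\to\sP
\]
acts on the part of type $V$ by the multiplicity of $V$ in $\sE$ divided by $\dim V$. It is nonzero, hence an automorphism. So $\sP$ is a summand of $\sN\otimes\sE$, which proves both claims.
\end{proof}

The last lemma is where local acyclicity is used in full. We need the following consequence of the formula for the characteristic cycle of nearby cycles \cite{Gi1}. Let $G$ be a perverse sheaf on $B\times\Delta^*$ whose extension by zero is constructible on $B\times\Delta$. Then $\MS(\psi_tG)$ is the limit of the sets $\MS(G|_{B\times t})$ as $t\to0$. In particular $\psi_tG\ne0$ if the support of $G$ accumulates on $B\times0$.

\begin{Lemma}\label{lem:types}
Let $\sF$ and $\sP$ be as in Lemma~\ref{lem:orbit}. After shrinking the chart around $x$, the modules $H^i\sP$ have finite length, and every simple constituent whose support accumulates at $x$ has admissible types.
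\end{Lemma}

\begin{proof}
Shrink $B$ so that it has a finite $\mu$-stratification, with connected strata, whose conormal bundles cover $W_0=\Lambda|_{B\times0}$. Pick a point $b_\alpha$ in each stratum. Pick a closed ball $\bar B_\alpha$ around it for which (C2) holds and in which all concentric spheres are non-characteristic for $W_0$. Shrink $Y$ so that the sheaves
\[
\sE^i_\alpha=R^ip_*\bigl((\DR_p\sF)_{\bar B_\alpha\times Y}\bigr)
\]
are connections on all of $Y$. They are supported on $Y_e$. We take the new chart to be relatively compact and subanalytic in the old one. Then $\Lambda|_S$ has finitely many components, so the $H^i\sP$ have finite length by additivity of characteristic cycles.

Call a constituent \emph{bad} if it has no admissible type. By Lemma~\ref{lem:admissible} the others have only admissible types. Suppose that the support of a bad constituent accumulates at $x$. Choose an arc in this support tending to $x$, and let $\gamma\colon(\Delta,0)\to(Y,0)$ be its projection. Over $\Delta^*$ lift $\partial_t$ to a holomorphic section of $\gamma^*\sL_Y$. For every constituent $\sP'$ this makes $\gamma^*\sP'$ a holonomic D-module on $B\times\Delta^*$. Indeed, locally it is a sum of the non-characteristic pullbacks $\gamma^*\sN_V$, tensored with flat bundles with fibre $V$. Let $G(\sP')$ be the corresponding perverse sheaf. As $\Ch\sP'\subseteq\Lambda$, its extension by zero is constructible and $\MS(\psi_tG(\sP'))\subseteq W_0$.

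The supports of the $\psi_tG(\sP')$ with $\sP'$ bad form a nonempty union of strata. Let $b_\alpha$ lie in one of maximal dimension. By perversity, the stalks of all these sheaves at $b_\alpha$ are concentrated in one and the same degree, and at least one is nonzero. By the choice of $\bar B_\alpha$ these stalks equal $R\Gamma(\bar B_\alpha\times t,G(\sP'))$ for small $t\ne0$. Fix such a $t$, put $y=\gamma(t)$, and consider the functor
\[
Q=R\Gamma(\bar B_\alpha\times y,\ \DR_p(-)).
\]
By Proposition~\ref{prop:finite} the stalks of $\DR_p\sN_V$ are germs of connections on $B'$, so $\DR_p\sN_V=\DR\sN_V\otimes_\CC p^{-1}\sO_{B'}$. Hence
\[
Q(\sP')=\bigoplus_V R\Gamma(\bar B_\alpha\times y,\DR\sN_V)\otimes(\sO_{B',y}\otimes V).
\]
Its fibre at $y$ is $R\Gamma(\bar B_\alpha\times t,G(\sP'))$ up to a fixed shift.

Now work in the category of germs at $y$ of connections supported on $S_Y$, modulo the Serre subcategory generated by the admissible simple objects. There the cohomology of $Q(\sP')$ vanishes if $\sP'$ is not bad. If $\sP'$ is bad it is concentrated in a degree independent of $\sP'$, and it is nonzero for at least one $\sP'$. So nothing can cancel when $\sP$ is assembled from its constituents, and the cohomology of $Q(\sP)$ is nonzero in the quotient category. But by Proposition~\ref{prop:DR}(i), $H^iQ(\sP)=H^iQ(\sF)$ is the germ of $\sE^i_\alpha$ at $y$. All its constituents are admissible, a contradiction.
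\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Propositions~\ref{prop:DR} and~\ref{prop:ff} it remains to show that every constructible $\sF$ is locally in the essential image. We use induction on an integer $k$ such that $\sF$ is supported on $X_k$. By Lemma~\ref{lem:orbit}, $j^{-1}\sF=\DR_\sL\sP$, so we may assume $x\in Z$.

By Lemma~\ref{lem:roof} the extendable complexes form a triangulated category, so their direct summands form a thick one. By Lemmas~\ref{lem:admissible} and~\ref{lem:types} it contains $\sP$. Then $\sP\oplus\sP[1]$ is extendable, being the cone of an idempotent endomorphism of an extendable complex. Let $\sM$ be an extension. Apply Lemma~\ref{lem:roof} to the isomorphism $j^{-1}(\sF\oplus\sF[1])\cong j^{-1}\DR_\sL\sM$. The cone of the resulting map $\sF'\to\DR_\sL\sM$ is constructible and supported on $X_{k-1}$, so it is in the essential image by induction. Hence so are $\sF'$, $\sF\oplus\sF[1]$ and finally $\sF$.
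\qed

\section{Coefficients and grading}\label{sec:grading}

The coefficients of a constructible complex along an orbit are the germs of connections on a transversal slice. When the slice is a cone they have an algebraic description. The following proposition is proved by Ogus \cite{Og} for toric varieties and is close to the normal forms of Bischoff \cite{Bi}. We include the short argument.

\begin{Proposition}
Let $Y$ be the cone associated with a finitely generated graded algebra $A=\bigoplus_{n\ge0}A_n$ with $A_0=\CC$. Let $\sL_Y$ be a graded algebraic Lie algebroid containing a section $\varepsilon$ which induces both gradings. Taking $\varepsilon$-finite vectors is an equivalence from germs of connections at the vertex to $A$-finite $\sL_Y$-modules on which $\varepsilon$ acts locally finitely.
\end{Proposition}

\begin{proof}
Let $E$ be a germ and $\lambda\in\CC$. We claim that $\varepsilon-\lambda$ is bijective on $\fm^nE$ for large $n$. It is injective, since the real parts of the eigenvalues of $\varepsilon$ on $\fm^nE/\fm^{n+1}E$ tend to infinity. For surjectivity embed $Y$ equivariantly in an affine space, and lift $\varepsilon$ to a free module over that space surjecting onto $E$. If $v$ vanishes to order $n$, then $e^{-s(\varepsilon-\lambda)}v=O(e^{(C-n)s})$ near the origin, with $C$ independent of $n$. So $\int_0^\infty e^{-s(\varepsilon-\lambda)}v\,ds$ converges to a preimage of $v$.

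The generalized eigenspace $E_\lambda$ therefore maps isomorphically to that of $E/\fm^nE$ for large $n$. It follows that $E^{\mathrm{fin}}=\bigoplus E_\lambda$ is generated over $A$ by lifts of a basis of $E/\fm E$ and has the same completion as $E$. Hence $\sO_{Y,0}\otimes_AE^{\mathrm{fin}}\cong E$. Conversely, an $A$-finite module on which $\varepsilon$ acts locally finitely is recovered as the $\varepsilon$-finite part of its completion.
\end{proof}

\begin{Example}
Let $D$ be a hyperplane arrangement. The orbits of $\Der(-\log D)$ are the open parts of the flats. The slice at a flat $F$ is the normal space $N_F$ with the induced central arrangement $D_F$. The coefficients along $F$ are thus the finitely generated $\CC$-graded modules over the polynomial ring $\CC[N_F]$, with an action of $\Der(-\log D_F)$ for which $\varepsilon-\lambda$ is nilpotent in degree $\lambda$. By Theorem~\ref{thm:main}, regular holonomic logarithmic D-modules along $D$ are the perverse complexes with these coefficients. For the coordinate arrangement, decomposing under all the fields $t_i\partial_{t_i}$ refines this to the multi-grading of \cite{Og,Ko}.
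\end{Example}

\end{document}
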